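\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CP}{\mathbf{CP}^2}
\newcommand{\CPb}{\overline{\mathbf{CP}^2}}
\newcommand{\Z}{\mathbf{Z}}

\title{Knotting corks by connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akbulut and Yasui proved that one cork, embedded in different ways in a simply connected closed $4$-manifold, can produce infinitely many smooth structures. In this paper, we give a short proof of their theorem which needs neither handle diagrams nor knot surgery. We keep the cork in one summand of a connected sum and vary the other summand.
\end{abstract}

\maketitle

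\section{Introduction}

The first cork was found by Akbulut~\cite{A1}, who changed the smooth structure of $E(2)\#\CPb$ by cutting out a Mazur manifold and gluing it back differently. Here $E(2)$ is the elliptic $K3$ surface. Bi\v zaca-Gompf~\cite{BG} extended this example to other elliptic surfaces. Matveyev~\cite{M} and Curtis-Freedman-Hsiang-Stong~\cite{CFHS} showed that the phenomenon is general, and Akbulut-Matveyev~\cite{AM2} added the Stein condition:

\begin{theorem}[\cite{M}, \cite{CFHS}, \cite{AM2}]\label{th:cork}
Let $R$ and $Y$ be simply connected closed oriented smooth $4$-manifolds related by an orientation preserving homeomorphism. Then $R$ contains a compact contractible Stein $4$-manifold $C$, with an involution $\tau$ of $\partial C$, such that cutting out $C$ and gluing it back by $\tau$ turns $R$ into $Y$.
\end{theorem}

The pair $(C,\tau)$ depends on $R$ and $Y$, so this theorem does not tell us whether one cork can serve for infinitely many smooth structures. Akbulut and Yasui showed that it can. Our purpose is to give a simpler proof of their result:

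\begin{theorem}[{Akbulut-Yasui~\cite[Theorem 1.2]{AY1}}]\label{th:main}
One can find a compact contractible Stein $4$-manifold $C$, an involution $\tau$ of $\partial C$, simply connected closed smooth $4$-manifolds $X_0,X_1,X_2,\dots$, and embeddings $e_n\colon C\to X_0$ $(n\geq 1)$ such that:\smallskip\\
$(1)$ Any two of $X_0,X_1,X_2,\dots$ are homeomorphic, and no two are diffeomorphic;\smallskip\\
$(2)$ Cutting $e_n(C)$ out of $X_0$ and gluing it back by $\tau$ gives $X_n$.\smallskip

In particular, $(C,\tau)$ is a cork of $X_0$, and no two of the embeddings $e_n$ are isotopic.
\end{theorem}

Akbulut and Yasui gave two proofs. Both place a cork and a cusp neighborhood disjointly in a $4$-manifold with non-zero Seiberg-Witten invariant, so that the cork twist creates an $S^2\times S^2$ summand away from the cusp. In~\cite{AY1} this configuration is found by sliding handles in a diagram of an elliptic surface. In~\cite{AY2}, which covers every cork of Mazur type, it is built as a Stein handlebody and then embedded in a closed symplectic manifold. Both proofs finish with the knot surgery formula of Fintushel-Stern~\cite{FS} and the theorem of Akbulut~\cite{A2} and Auckly~\cite{Au} that one stabilization undoes a knot surgery.

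Our observation is that no such configuration is needed. Take any cork twist from $R=3\CP\#20\CPb$ to $Y=E(2)\#\CPb$. For every closed $4$-manifold $Z$, the same twist turns $R\#Z$ into $Y\#Z$. When $Z$ runs over the logarithmic transforms of $E(2)$, the manifold $R\#Z$ does not change, while $Y\#Z$ takes infinitely many diffeomorphism types. This proves the theorem, and we never have to know what the cork looks like or where it lies in $R$.

We apply Theorem~\ref{th:cork} only to this one pair, and Akbulut's original example would do as well (see Section~\ref{sec:remarks}). The required stabilization is proved in a few lines. Since the Seiberg-Witten invariant of $Y\#Z$ vanishes, we use Bauer's connected sum theorem~\cite{B} where the earlier proofs use the knot surgery formula.

The separate steps have earlier sources. Moving a fixed cork by stabilizing diffeomorphisms is the idea of~\cite{AY1}, and knotted spheres arise from connected sums in a similar way (see~\cite[Section~1]{AKMR}). The proof of Lemma~\ref{lem:stable} is the round handle argument of Baykur-Sunukjian~\cite{BS}, and the proof of Lemma~\ref{lem:finite} is the ``bandwidth'' argument of Ishida-LeBrun~\cite{IL1}. What we add is the separation of the cork and the surgery into different summands.

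\section{Corks}

In this section, we fix our notation. All manifolds are smooth and oriented, and $\cong$ denotes an orientation preserving diffeomorphism.

\begin{definition}
Let $\tau$ be an orientation preserving involution of the boundary of a compact contractible Stein $4$-manifold $C$. The \textit{twist} of a closed $4$-manifold $M$ along an embedding $e\colon C\to M$ is
\[
M(e)=\bigl(M-e(\operatorname{int}C)\bigr)\cup_{e\circ\tau}C .
\]
We say that $(C,\tau)$ is a \textit{cork of $M$} if some twist $M(e)$ is not diffeomorphic to $M$. In that case $\tau$ does not extend to a diffeomorphism of $C$, although it extends to a homeomorphism by Freedman~\cite{F}.
\end{definition}

\begin{remark}\label{rem:twist}
Two facts are immediate from the definition.\smallskip\\
$(1)$ If $\varphi\colon M\to M'$ is an orientation preserving diffeomorphism, then $M'(\varphi\circ e)\cong M(e)$. By the isotopy extension theorem, isotopic embeddings therefore have diffeomorphic twists.\smallskip\\
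$(2)$ If $M\#Z$ is formed along a ball in $M-e(C)$, then $(M\#Z)(e)\cong M(e)\#Z$.
\end{remark}

\section{Logarithmic transform}\label{sec:log}

In this section, we review logarithmic transforms of $E(2)$ and stabilize them. For the standard facts quoted here, see \cite[Sections~3.3 and~8.3]{GS} and \cite[Sections~V.12 and~V.13]{BHPV}.\medskip

For $p\geq 2$, let $Z_p$ be the elliptic surface obtained from $E(2)$ by a logarithmic transform of multiplicity $p$ on a regular fiber. It is a simply connected K\"ahler surface with $b_2^+=3$ and $b_2^-=19$. Kodaira's canonical bundle formula gives
\begin{equation}\label{eq:c1}
c_1(Z_p)=-(p-1)f_p,
\end{equation}
where $f_p\in H^2(Z_p;\Z)$ is dual to the reduced multiple fiber. Since this fiber is a complex curve in a K\"ahler surface, $f_p\neq 0$.

Smoothly, the transform is a circle times an integral Dehn surgery. Namely, we write a neighborhood of the regular fiber as $S^1\times V$, where $V$ is a solid torus, and we replace $V$ by the result of $p$-surgery on its core.

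The next lemma is a weak form of a theorem of Moishezon~\cite{Mo}. We prove it by the method of~\cite{BS}.

\begin{lemma}\label{lem:stable}
$Z_p\#\CP\#2\CPb\cong E(2)\#\CP\#2\CPb$ for every $p\geq 2$.
\end{lemma}

\begin{proof}
An integral Dehn surgery is the effect of attaching a $2$-handle $D^2\times D^2$. Hence we get a cobordism from $E(2)$ to $Z_p$ by attaching $S^1\times D^2\times D^2$ to $E(2)\times[0,1]$ along $S^1\times\partial D^2\times D^2$. Divide $S^1$ into two arcs $I$ and $J$. The piece $I\times D^2\times D^2$ is attached along $I\times\partial D^2\times D^2$, so it is a $5$-dimensional $2$-handle. The piece $J\times D^2\times D^2$ is then attached along $\partial(J\times D^2)\times D^2$, so it is a $3$-handle, that is, a $2$-handle as seen from $Z_p$. Thus the level $N$ between the two handles is obtained from each of $E(2)$ and $Z_p$ by surgery on a circle.

In a simply connected $4$-manifold every circle is isotopic to a small round one, so the surgery adds a summand $S^2\times S^2$ or $\CP\#\CPb$, according to the framing (\cite[Section~5.2]{GS}). Either summand becomes $\CP\#2\CPb$ after one blow-up. Therefore both manifolds in the statement are diffeomorphic to $N\#\CPb$.
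\end{proof}

\section{Construction}

In this section, we construct the embeddings for Theorem~\ref{th:main}.

\begin{definition}\label{def:X}
$(1)$ Put $R=3\CP\#20\CPb$ and $Y=E(2)\#\CPb$. Both have odd intersection forms with $b_2^+=3$ and $b_2^-=20$, so they are homeomorphic by~\cite{F}. Using Theorem~\ref{th:cork}, fix a pair $(C,\tau)$ and an embedding $e\colon C\to R$ with $R(e)\cong Y$.\smallskip\\
$(2)$ Put $X_0=R\#E(2)$.
\end{definition}

\begin{proposition}\label{prop:twist}
For every $p\geq 2$, the manifold $Y\#Z_p$ is the twist of $X_0$ along some embedding of $C$.
\end{proposition}

\begin{proof}
Form $R\#Z_p$ along a ball in $R-e(C)$. Since $\CP\#2\CPb$ is a summand of $R$, Lemma~\ref{lem:stable} gives an orientation preserving diffeomorphism $\varphi_p\colon R\#Z_p\to X_0$. By Remark~\ref{rem:twist},
\[
X_0(\varphi_p\circ e)\cong (R\#Z_p)(e)\cong R(e)\#Z_p\cong Y\#Z_p. \qedhere
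\]
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

\subsection{Monopole classes}
In this subsection, we state the two facts from gauge theory that we use.\medskip

Let $M$ be a simply connected closed $4$-manifold with $b_2^+(M)\geq 2$. A \textit{monopole class} of $M$ is the first Chern class of a spin$^c$ structure whose Seiberg-Witten equations have a solution for every Riemannian metric. By definition, orientation preserving diffeomorphisms pull monopole classes back to monopole classes.

\begin{theorem}[{Witten~\cite{W}, cf.~\cite[Proposition~3]{IL2}}]\label{th:finite}
The manifold $M$ has only finitely many monopole classes.
\end{theorem}

\begin{theorem}[{Bauer~\cite{B}, cf.~\cite[Corollary~6]{IL1}}]\label{th:Bauer}
Let $M_1$ and $M_2$ be simply connected compact K\"ahler surfaces, each with $b_2^+\equiv 3\pmod 4$. Then both $c_1(M_1)+c_1(M_2)$ and $c_1(M_1)-c_1(M_2)$ are monopole classes of $M_1\#M_2$.
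\end{theorem}

The reason is that the Bauer-Furuta invariant~\cite{BF} of each class $\pm c_1(M_i)$ is, non-equivariantly, the Hopf map $\eta$. This invariant is multiplicative under connected sums, and $\eta^2$ is stably non-trivial.

\subsection{Distinguishing the twists}
We now apply these facts as in \cite[Sections~5 and~6]{IL1}.

\begin{lemma}\label{lem:finite}
Each oriented diffeomorphism type occurs only finitely often among the manifolds $Y\#Z_p$ $(p\geq 2)$.
\end{lemma}

\begin{proof}
Let $M$ be one of these manifolds. By Theorem~\ref{th:finite}, the non-zero differences of monopole classes of $M$ form a finite subset of the free abelian group $H^2(M;\Z)$. Hence there is a number $d$ such that none of them is divisible by an integer greater than $d$.

Both $Y$ and $Z_p$ are simply connected K\"ahler surfaces with $b_2^+=3$. By Theorem~\ref{th:Bauer} and~\eqref{eq:c1}, the classes $c_1(Y)\pm(p-1)f_p$ are monopole classes of $Y\#Z_p$. Their difference is $2(p-1)f_p\neq 0$. So $Y\#Z_p\cong M$ implies $2(p-1)\leq d$.
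\end{proof}

\begin{proof}[Proof of Theorem~$\ref{th:main}$]
Take $(C,\tau)$ and $X_0$ from Definition~\ref{def:X}. The manifolds $X_0$ and $Y\#Z_p$ are simply connected and have odd intersection forms with $b_2^+=6$ and $b_2^-=39$, so they are all homeomorphic by~\cite{F}. Their signature is non-zero, so any diffeomorphism between two of them preserves orientation. By Lemma~\ref{lem:finite}, we can thus choose $p_1,p_2,\dots$ so that the manifolds $X_n=Y\#Z_{p_n}$ $(n\geq 1)$ are diffeomorphic neither to each other nor to $X_0$. This gives (1), and Proposition~\ref{prop:twist} gives (2). The last assertion follows from (1), (2) and Remark~\ref{rem:twist}.(1).
\end{proof}

\section{Further remarks}\label{sec:remarks}

\subsection{The ambient manifold}
Akbulut and Yasui expected their manifold $X_0$ to be a connected sum of copies of $\CP$ and $\CPb$ (\cite[Remark~3.9]{AY1}). Ours is such a sum. Indeed, $E(2)\#\CP\cong 4\CP\#19\CPb$ by~\cite{Mo}, so Theorem~\ref{th:main} holds with $X_0=6\CP\#39\CPb$.

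\subsection{An explicit cork}
The proof used only two properties of $R$: it has a summand $\CP\#2\CPb$, and a cork twist turns it into $Y$. The twist of $Y$ along the Mazur manifold of~\cite{A1} also has these properties (see \cite{BG} and \cite[Section~9.3]{GS}), and this Mazur manifold is Stein (\cite{AM1}). If we take that twist as $R$, then Theorem~\ref{th:cork} is not needed, and we obtain Theorem~\ref{th:main} for the cork denoted by $(W_1,f_1)$ in~\cite{AY1}.

\end{document}
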